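# A necessary and sufficient curvature condition for Gaussian bounds on the covariant derivative of the heat kernel on forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian bounds for $\nabla e^{-t\Delta_j}$ are known when the curvature is bounded, or when the Ricci curvature is bounded below and the curvature and certain of its first derivatives lie in the Kato class. Assuming only that $|\mathrm{Rm}|$ is in the Kato class, we prove these bounds whenever $\nabla\mathrm{Rm}=\nabla^*\nabla A+A'$ with $A$ and $A'$ bounded. On manifolds with uniformly bi-Lipschitz charts this condition is also necessary. It implies that the covariant Riesz transform is bounded on $L^p$ for all $1<p<\infty$. We deduce a sufficient condition involving neither derivatives of curvature nor pointwise curvature bounds, and show that it is sharp in the Lorentz scale.

## 1. Introduction

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, and put $v(x,r)=\operatorname{vol}B(x,r)$. Let $\Delta\ge0$ be the scalar Laplacian, and let $P_t=e^{-t\Delta}$ have kernel $p_t$. Let $\Delta_j=\nabla^*\nabla+V_j$ be the Hodge Laplacian on $j$-forms. We study the estimate
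$$
|\nabla_xe^{-t\Delta_j}(x,y)|\le \frac{C}{\sqrt t\,v(x,\sqrt t)}\exp\Big(Ct-\frac{d(x,y)^2}{Ct}\Big),\qquad t>0. \tag{$\nabla$UE}
$$
For a function $w\ge0$ put
$$k_T(w)=\sup_x\int_0^TP_tw(x)\,dt .$$
The function $w$ is in the *Kato class* if $k_T(w)\to0$ as $T\to0$.

### Previous results

* Baumgarth, Devyver and Güneysu [BDG] proved ($\nabla$UE) when $\mathrm{Rm}$ and $\nabla\mathrm{Rm}$ are bounded. They deduced that $\nabla(\Delta_j+\kappa)^{-1/2}$ is bounded on $L^p$ for $1<p\le2$, and conjectured this for $p>2$.
* Cheng, Thalmaier and Wang removed the derivative hypothesis from the Riesz transform bound for $p\le2$ [CTW1]. In [CTW2] they proved ($\nabla$UE) and the conjecture when Ric is bounded below and the curvature and the tensor $\rho_j$ defined below are in the Kato class. The tensor $\rho_j$ is linear in $\nabla\mathrm{Rm}$.
* Han and Wang [HW] proved ($\nabla$UE) and the conjecture assuming only that $\mathrm{Rm}$ is bounded.

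These curvature conditions for ($\nabla$UE) are only sufficient, and each includes a pointwise lower Ricci bound.

### New results

Let $E\to M$ be a Euclidean bundle of rank $N$ with a metric connection of curvature $F$. Let $H=\nabla^*\nabla+V$, with $V$ smooth and symmetric. Summing over repeated indices in an orthonormal frame, put
$$
q=|\mathrm{Rm}|+|F|+|V|,\qquad \rho(e_k)=\nabla_kV+\nabla_iF_{ik}.
$$
For $H=\Delta_j$ we have $q\le C(n)|\mathrm{Rm}|$, and we write $\rho=\rho_j$.

For a smooth section $\sigma$ of a bundle with metric connection, define
$$
[\![\sigma]\!]=\inf\big\{\Lambda>0:\ \sigma=\nabla^*\nabla A+A',\ \ \|A\|_\infty\le\Lambda,\ \|A'\|_\infty\le\Lambda^3\big\}\in[0,\infty],
$$
where $A,A'$ are smooth. Finiteness of $[\![\sigma]\!]$ asks for two derivatives less than boundedness of $\sigma$.

**Theorem 1 (sufficiency).** *There are $\varepsilon,C>0$, depending only on $n$ and $N$, with the following property. Suppose $k_T(q)\le\varepsilon$ for some $T>0$, and $[\![\rho]\!]<\infty$.*

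*(a) For all $t>0$ and $x,y\in M$,*
$$
|\nabla_xe^{-tH}(x,y)|\le C\,\frac{t^{-1/2}+[\![\rho]\!]}{v(x,\sqrt t)}\exp\Big(\frac{Ct}{T}-\frac{d(x,y)^2}{Ct}\Big).
$$

*(b) Let $\lambda_0=\inf\operatorname{spec}H$. If $r>0$ satisfies $r^2\le\min(T,t/2)$, $r\,d(x,y)\le t$ and $\lambda_0r^2\le1$, then*
$$
|\nabla_xe^{-tH}(x,y)|\le C\,\frac{r^{-1}+[\![\rho]\!]}{\sqrt{v(x,r)v(y,r)}}\exp\Big(-\lambda_0t-\frac{d(x,y)^2}{4t}\Big).
$$

*(c) For $\kappa\ge C(T^{-1}+[\![\rho]\!]^2)$, the operator $\nabla(H+\kappa)^{-1/2}$ is of weak type $(1,1)$. It is bounded on $L^p$ for all $1<p<\infty$, with norm at most $C(n,N,p)$.*

Theorem 1 allows collapsing. For the converse, say that $M$ has *$(K,R)$-charts* if for each $x$ there is a smooth embedding $\Phi$ of the Euclidean ball of radius $R$ with $\Phi(0)=x$ and $K^{-2}\delta\le\Phi^*g\le K^2\delta$. This condition involves no derivatives of $g$. It holds for every metric uniformly equivalent to one with bounded curvature and positive injectivity radius.

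**Theorem 2 (necessity).** *There are $\varepsilon,\tau,C>0$, depending only on $n,N,K$, with the following property. If $k_T(q)\le\varepsilon$ and $M$ has $(K,\sqrt T)$-charts, then*
$$
[\![\rho]\!]\le C\big(t^{-1/2}+\|\nabla e^{-tH}\|_{\infty\to\infty}\big)\qquad\text{for every }0<t\le\tau T .
$$
*The operator norm is taken over $C_c^\infty$.*

Together, the two theorems show that $t^{-1/2}+\|\nabla e^{-tH}\|_{\infty\to\infty}$ is comparable to $t^{-1/2}+[\![\rho]\!]$ for $t\le\tau T$.

**Corollary 3.** *Suppose that $|\mathrm{Rm}|$ is in the Kato class and that $M$ has $(K,R)$-charts for some $K,R$.*

1. *($\nabla$UE) holds in degree $j$ if and only if $[\![\rho_j]\!]<\infty$.*
2. *It holds in degree $1$ if and only if $[\![\nabla\mathrm{Ric}]\!]<\infty$.*
3. *It holds in all degrees if and only if $[\![\nabla\mathrm{Rm}]\!]<\infty$. This is the case as soon as it holds in degrees $1$ and $2$.*

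*The charts are not needed for the sufficiency of these curvature conditions.*

The criterion can be checked without differentiating the curvature.

**Theorem 4.** *Let $M$ be complete, and suppose that for some $T_0>0$*
$$
m:=\sup_x\int_0^{T_0}t^{-1/2}P_t|\mathrm{Rm}|(x)\,dt<\infty. \tag{1.1}
$$
*Then $|\mathrm{Rm}|$ is in the Kato class and $[\![\nabla\mathrm{Rm}]\!]\le C(n)(T_0^{-1/2}+m)$. Hence Theorem 1 applies to every $\Delta_j$. Condition (1.1) holds in each of the following cases:*

*(i) Ric is bounded below, and $\sup_x v(x,1)^{-1}\int_{B(x,1)}|\mathrm{Rm}|^p<\infty$ for some $p>n$;*

*(ii) $p_t\le a\,t^{-n/2}$ for $t\le1$ and some constant $a$, and $|\mathrm{Rm}|\in L^{n,1}+L^\infty$, where $L^{n,1}$ is the Lorentz space.*

**Theorem 5 (sharpness).** *For each $n\ge2$ there is a smooth metric on $\mathbb R^n$, uniformly equivalent to the Euclidean one, such that $|\mathrm{Rm}|\in L^{n,s}$ for every $s>1$ and ($\nabla$UE) fails for every $1\le j\le n-1$.*

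Bounded curvature implies (1.1), and $[\![\rho_j]\!]<\infty$ under the curvature hypotheses of [CTW2], by Lemma 3.1 with $X=0$. So Theorem 1 contains all three earlier versions of ($\nabla$UE). Section 7 gives a metric covered by Theorem 4 and by none of them. We do not treat the weighted measures of [CTW2] or the additional Hölder estimate of [HW].

The factorisation $\mathrm{Hess}(\Delta+\kappa)^{-1}=\nabla(\Delta_1+\kappa)^{-1/2}\,d(\Delta+\kappa)^{-1/2}$ of [GP] gives one more consequence. If $|\mathrm{Rm}|$ is in the Kato class and $[\![\nabla\mathrm{Ric}]\!]<\infty$, then the $L^p$ Calderón–Zygmund inequality holds for all $1<p<\infty$.

## 2. Preliminaries

Replacing $(g,V)$ by $(g/T,TV)$ turns $k_T(q)$ into $k_1(q)$ and multiplies $[\![\rho]\!]$ by $\sqrt T$. We therefore assume
$$k_1(q)\le\varepsilon,$$
with $\varepsilon$ small. Constants $C,c>0$ may change from line to line. Unless stated otherwise they depend only on $n$ and $N$.

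### The scalar heat kernel

We use [CMT, Theorem A]. If $k_1(\mathrm{Ric}_-)\le1/(3n)$, there is $h\in C^2(M)$ with $0\le h\le C(n)$ such that $(M,e^{2h}g,e^{2h}\mathrm{vol})$ is an $\mathrm{RCD}(-K',N')$ space, with $K',N'$ depending only on $n$.

Volume comparison and local Poincaré inequalities therefore transfer to $(M,g)$. By the Grigor'yan–Saloff-Coste theorem [SC, Chapter 5], for $0<r\le R$ and $t>0$,
$$
v(x,R)\le C(R/r)^Ce^{CR}v(x,r),\qquad
\frac{e^{-Ct-Cd(x,y)^2/t}}{C\,v(x,\sqrt t)}\le p_t(x,y)\le G_t(x,y). \tag{2.1}
$$
Here and below, $G_t(x,y)$ denotes a function
$$C\,v(x,\sqrt t)^{-1}e^{Ct-d(x,y)^2/(Ct)},$$
whose constant may change from line to line.

By (2.1), in an upper bound by $G_t$ we may interchange $x$ and $y$, or move either by $O(\sqrt t)$. Such a bound is also equivalent to a bound by
$$Ce^{Ct}p_{\beta t}(x,y),\tag{2.2}$$
where $\beta\ge1$ is any sufficiently large constant.

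The volume bound makes $M$ stochastically complete. Hence a bounded smooth function $\gamma$ with $(\Delta+\lambda)\gamma\le0$ for some $\lambda>0$ is nonpositive. We call this the *maximum principle*.

Put $R_\lambda=(\Delta+\lambda)^{-1}$. For $w\ge0$, $\lambda\ge1$ and sections $u\in W^{1,2}$,
$$
k_t(w)\le(1+t)k_1(w),\qquad R_\lambda w\le2k_1(w),\qquad
\int w|u|^2\le2k_1(w)\big(\|\nabla u\|_2^2+\|u\|_2^2\big). \tag{2.3}
$$
The first two bounds follow from the semigroup law. The third follows from Schur's test for $w^{1/2}R_1w^{1/2}$ and the inequality $|d|u||\le|\nabla u|$.

### Admissible operators

Call $L=\nabla^*\nabla+W$ *admissible* if $W$ is smooth and symmetric and $k_1(|W|)\le1/8$. By (2.3), its form $Q$ has domain $W^{1,2}$ and
$$Q(u)\ge\tfrac34\|\nabla u\|_2^2-\tfrac14\|u\|_2^2. \tag{2.4}$$
Being semibounded on a complete manifold, $L$ is essentially self-adjoint on $C_c^\infty$ [BMS]. We use finitely many such operators. All have $|W|\le Cq$, so all are admissible for small $\varepsilon$.

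One of them comes from the twisted Dirac operator $D=d^\nabla+(d^\nabla)^*$ on $\bigwedge T^*M\otimes E$. This operator is essentially self-adjoint [Ch] and satisfies $|Du|\le\sqrt n|\nabla u|$. The Weitzenböck formula gives $D^2=\nabla^*\nabla+W$ with $|W|\le Cq$. For a section $u$ of $E$, regarded as a form of degree zero,
$$
Du=\nabla u,\qquad D^2u=\nabla^*\nabla u+Fu, \tag{2.5}
$$
where $Fu$ has degree two.

**Lemma 2.1.** *Let $L$ be admissible.*

*(i) If $\phi$ is bounded and $\alpha$-Lipschitz, then $\|e^\phi e^{-tL}e^{-\phi}\|_{2\to2}\le e^{(\alpha^2-\inf\operatorname{spec}L)t}$.*

*(ii) The kernels of $e^{-tL}$ and $tLe^{-tL}$ are bounded by $G_t$. So is the kernel of $\sqrt t\,De^{-tD^2}$. In particular $|d_xp_t|\le t^{-1/2}G_t$.*

*(iii) For $t\le1$, $\int|\nabla_xe^{-tL}(x,y)|\,e^{d(x,y)/\sqrt t}\,dx\le Ct^{-1/2}$.*

*Proof.* We use Davies' method [Da]. On the complexified bundle, the form $Q_\phi$ of $e^\phi Le^{-\phi}$ satisfies $\operatorname{Re}Q_\phi(u)\ge Q(u)-\alpha^2\|u\|_2^2$. This gives (i). By (2.4),
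$$
|\operatorname{Im}Q_\phi(u)|\le\|\nabla u\|_2^2+\alpha^2\|u\|_2^2\le2\big(\operatorname{Re}Q_\phi(u)+(2\alpha^2+1)\|u\|_2^2\big).
$$
So $Q_\phi+2\alpha^2+1$ is sectorial with a fixed angle. Analyticity of its semigroup and the last inequality give
$$
\|e^\phi Se^{-tL}e^{-\phi}\|_{2\to2}\le Ce^{C\alpha^2t},\qquad t\le1,\quad S\in\{1,\ tL,\ \sqrt t\,\nabla\}. \tag{2.6}
$$
When $L=D^2$, the same bound follows for $S=\sqrt t\,D$.

Let $(\omega_s)$ be the diffusion generated by $-\Delta$. Semigroup domination and the Feynman–Kac formula give
$$|e^{-tL}f|(x)\le\mathbb E_x\big[e^{\int_0^t|W|(\omega_s)ds}|f|(\omega_t)\big].$$
Khasminskii's lemma gives $\mathbb E_x\,e^{2\int_0^1|W|(\omega_s)ds}\le(1-2k_1(|W|))^{-1}\le2$; see [Gü] for these facts. By Cauchy–Schwarz, $|e^{-tL}f|^2\le2P_t|f|^2$ for $t\le1$. By duality, $\int|e^{-tL}(x,z)|^2p_t(x,z)^{-1}dz\le C$. Hence (2.1) yields
$$
\big\|e^{\alpha d(x,\cdot)}e^{-tL}(x,\cdot)\big\|_2\le C\,v(x,\sqrt t)^{-1/2}e^{C\alpha^2t},\qquad t\le1. \tag{2.7}
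$$

The operators $S=1,\ tL,\ \sqrt tD$ commute with the corresponding semigroup, as is also exploited in [BDG, Appendix A]. Thus $Se^{-3tL}=e^{-tL}(Se^{-tL})e^{-tL}$. Apply (2.6) and (2.7) with $\phi=\alpha\min(d(\cdot,y),d(x,y))$ to get
$$
|Se^{-3tL}(x,y)|\le C\big(v(x,\sqrt t)v(y,\sqrt t)\big)^{-1/2}e^{C\alpha^2t-\alpha d(x,y)}.
$$
Optimising in $\alpha$ proves (ii) for times at most $3$. Larger times follow from (2.2) and the semigroup law. The bound for $d_xp_t$ is the case of the trivial line bundle.

Finally take $\alpha=C_1/\sqrt t$. Using truncations of $\alpha d(\cdot,y)$ in (2.6), together with (2.7), we get
$$\|e^{\alpha d(\cdot,y)}\nabla e^{-2tL}(\cdot,y)\|_2\le Ct^{-1/2}v(y,\sqrt t)^{-1/2}.$$
For $C_1$ large, Cauchy–Schwarz and (2.1) give (iii). ∎

**Lemma 2.2** (cf. [MN], [CMT]). *For $x\in M$ and $r\le1$ there is $\chi\in C_c^\infty(B(x,r))$ with $0\le\chi\le1$, $\chi=1$ on $B(x,r/2)$, and $r|d\chi|+r^2|\Delta\chi|\le C$.*

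*Proof.* Let $\phi=(1-d(x,\cdot)/r)_+$. By (2.1), $|P_s\phi-\phi|\le C\sqrt s/r\le1/8$ for $s=cr^2$. Put $\chi=\eta(P_s\phi)$, where $\eta$ is a fixed smooth monotone function equal to $0$ below $1/4$ and to $1$ above $3/8$. Lemma 2.1(ii) gives the derivative bounds. ∎

### Three identities

Let $\widetilde H=\nabla^*\nabla+\widetilde V$ on $T^*M\otimes E$, where
$$(\widetilde Vw)_k=Vw_k+\mathrm{Ric}_{kl}w_l+2F_{ik}w_i.$$
The potential $\widetilde V$ is symmetric and $|\widetilde V|\le Cq$. Commuting covariant derivatives twice gives
$$\nabla_i\nabla_i\nabla_ku=\nabla_k\nabla_i\nabla_iu+\mathrm{Ric}_{kl}\nabla_lu+2F_{ik}\nabla_iu+(\nabla_iF_{ik})u.$$
This is the standard commutation formula (cf. [DT])
$$\nabla Hu=\widetilde H\nabla u+\rho u. \tag{2.8}$$

For a bundle map $A$, put $(A\nabla u)_i=A\nabla_iu$. The product rule gives
$$(\nabla^*\nabla A)u=\nabla^*\nabla(Au)-2\nabla^*(A\nabla u)+A\nabla^*\nabla u. \tag{2.9}$$

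Finally, every covariant derivative is a divergence:
$$\nabla f=-\nabla^*(g\otimes f).\tag{2.10}$$

## 3. Proof of Theorem 1(a) and (b)

The next lemma treats divergence-form data on any bundle, using only the scalar gradient bound.

**Lemma 3.1.** *Let $\lambda\ge1$, and let $X,Y$ be smooth sections with $X$ and $R_\lambda|Y|$ bounded. If $L$ is admissible, every bounded smooth solution of $(L+\lambda)z=\nabla^*X+Y$ satisfies*
$$\|z\|_\infty\le C\lambda^{-1/2}\|X\|_\infty+2\|R_\lambda|Y|\|_\infty .$$
*For $L=\nabla^*\nabla$, such a solution exists.*

*Proof.* First let $L=\nabla^*\nabla$, and let $X,Y$ have compact support. Domination gives $|(L+\lambda)^{-1}Y|\le R_\lambda|Y|$. It also shows that the smooth section $z=(L+\lambda)^{-1}\nabla^*X$ is bounded. With the compactly supported one-form $\theta_i=\langle X_i,z\rangle$, we have
$$
\tfrac12(\Delta+2\lambda)|z|^2=\langle\nabla^*X,z\rangle-|\nabla z|^2
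=d^*\theta+\langle X,\nabla z\rangle-|\nabla z|^2\le d^*\theta+\tfrac14|X|^2 .
$$
Lemma 2.1(ii) and the semigroup law give $\|P_td^*\theta\|_\infty\le C\max(t^{-1/2},1)\|\theta\|_\infty$. By the maximum principle,
$$
|z|^2\le R_{2\lambda}\big(2d^*\theta+\tfrac12|X|^2\big)\le C\lambda^{-1/2}\|X\|_\infty\|z\|_\infty+\lambda^{-1}\|X\|_\infty^2 .
$$
Thus $\|z\|_\infty\le C\lambda^{-1/2}\|X\|_\infty$.

For general $X,Y$, multiply them by an exhausting sequence of cutoffs and take a weak-$*$ limit of the solutions. The limit is a solution, smooth by ellipticity, and
$$\|z\|_\infty\le C\lambda^{-1/2}\|X\|_\infty+\|R_\lambda|Y|\|_\infty.$$
It is the only bounded solution, by the maximum principle applied to the squared norm of a difference.

For $L=\nabla^*\nabla+W$, replace $Y$ by $Y-Wz$ and use $R_\lambda|Wz|\le\frac14\|z\|_\infty$. ∎

**Lemma 3.2.** *Let $L$ be admissible and $\Lambda\ge1$. Suppose that*
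$$\|\nabla u\|_\infty\le C\big(s\|Lu\|_\infty+s^{-1}\|u\|_\infty\big)\qquad\text{for } u\in C_c^\infty,\ 0<s\le1/\Lambda. \tag{3.1}$$
*Then every smooth section $u$ satisfies*
$$r|\nabla u(x)|\le C\sup_{B(x,r)}\big(|u|+r^2|Lu|\big),\qquad 0<r\le1/\Lambda. \tag{3.2}$$
*Moreover, $|\nabla_xe^{-tL}(x,y)|\le(t^{-1/2}+\Lambda)G_t(x,y)$ for all $t>0$.*

*Proof.* Let $S$ be the supremum in (3.2). Let $\mu$ be the maximum of $(r-d(x,\cdot))|\nabla u|$ on $\overline B(x,r)$, attained at $y$. We may assume $\mu>0$. Put $r'=(r-d(x,y))/2$. Then $|\nabla u(y)|=\mu/(2r')$, and $|\nabla u|\le\mu/r'$ on $B(y,r')$.

If $\chi$ is the cutoff of Lemma 2.2 for $B(y,r')$, then $|L(\chi u)|\le C(S+\mu)/r'^2$. Apply (3.1) to $\chi u$ with $s=\vartheta r'$, where $\vartheta\le1$. This gives
$$\mu\le C\vartheta(S+\mu)+C\vartheta^{-1}S.$$
For a small fixed $\vartheta$ we get $\mu\le CS$, which implies (3.2).

For the kernel bound, apply (3.2) to the columns of $e^{-tL}(\cdot,y)$ with $r=\min(\sqrt t,1/\Lambda)$, and use Lemma 2.1(ii). ∎

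*Proof of (a).* Put $\Lambda=1+[\![\rho]\!]$, and write $\rho=\nabla^*\nabla A+A'$ with $|A|\le\Lambda$ and $|A'|\le\Lambda^3$. We estimate the corrected derivative $\nabla u+Au$. It is an analogue of the quasi-derivative used for one-dimensional singular potentials [SS].

Let $u$ be smooth and $f=(H+\lambda)u$. From (2.8), (2.9) and $\nabla^*\nabla u=f-\lambda u-Vu$ we obtain
$$
(\widetilde H+\lambda)(\nabla u+Au)=\nabla f+2\nabla^*(A\nabla u)+Y, \tag{3.3}
$$
where
$$Y=(\widetilde VA+AV)u+2\lambda Au-Af-A'u .$$
No derivative of the curvature remains. For $\lambda\ge\Lambda^2$ we have
$$
|Y|\le C\Lambda\big((q+\lambda)|u|+|f|\big),\qquad
\|R_\lambda|Y|\|_\infty\le C\Lambda\big(\|u\|_\infty+\lambda^{-1}\|f\|_\infty\big). \tag{3.4}
$$

Now let $u\in C_c^\infty$. By (2.10) and Lemma 3.1,
$$
\|\nabla u\|_\infty\le C\lambda^{-1/2}\big(\|f\|_\infty+\Lambda\|\nabla u\|_\infty\big)+C\Lambda\|u\|_\infty .
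$$
Take $\lambda=C_1s^{-2}$, with $s\le1/\Lambda$ and $C_1$ large. The gradient term on the right can be absorbed, and we obtain (3.1) for $H$. Lemma 3.2 now gives (a), since $1\le t^{-1/2}e^t$. ∎

*Proof of (b).* Put $\alpha=d(x,y)/(2t)$, so that $\alpha\le1/r$. By (a), (2.1) and (2.7),
$$
\|e^{\alpha d(x,\cdot)}\nabla_xe^{-r^2H}(x,\cdot)\|_2\le C\frac{r^{-1}+[\![\rho]\!]}{\sqrt{v(x,r)}},\qquad
\|e^{\alpha d(\cdot,y)}e^{-r^2H}(\cdot,y)\|_2\le\frac C{\sqrt{v(y,r)}} .
$$
Write $\nabla e^{-tH}=(\nabla e^{-r^2H})\,e^{-(t-2r^2)H}\,e^{-r^2H}$. Apply Lemma 2.1(i) to the middle factor, with $\phi=\alpha\min(d(\cdot,y),d(x,y))$. The kernel is then bounded by the product of the two norms above and
$$e^{-\alpha d(x,y)+(\alpha^2-\lambda_0)(t-2r^2)}\le e^{2-\lambda_0t-d(x,y)^2/(4t)}.\qquad∎$$

## 4. Proof of Theorem 1(c)

The range $p\le2$ follows from the argument of Coulhon and Duong [CD1]; compare [CTW1]. We give the proof because we also need it for $\widetilde H$.

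**Lemma 4.1.** *If $L$ is admissible and $\kappa\ge C$, then $\mathcal R=\nabla(L+\kappa)^{-1/2}$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$, uniformly in $\kappa$.*

*Proof.* The $L^2$ bound follows from (2.4). By interpolation it suffices to prove the weak type bound for $f\in C_c^\infty$.

Fix $a>0$ and let $\Omega=\{|f|>a\}$. For $x\in\Omega$, take the largest radius in $\{1,5^{-1},5^{-2},\dots\}$ for which the mean of $|f|$ on the ball about $x$ exceeds $a$. Vitali's lemma selects disjoint such balls $B_i$, of radii $r_i$, with $\Omega\subset\bigcup5B_i$. They satisfy $\sum\operatorname{vol}B_i\le\|f\|_1/a$.

Partitioning $\Omega$, write $f=f_0+\sum_{i\ge1}f_i$. Here $f_0=f1_{M\setminus\Omega}$, and the $f_i$ are restrictions of $f$ to disjoint subsets of the balls $5B_i$. If $r_i<1$, maximality gives $\|f_i\|_1\le Ca\operatorname{vol}B_i$, and we put $S_i=e^{-r_i^2(L+\kappa)}$. If $r_i=1$, we put $S_i=0$.

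By Lemma 2.1(ii) and (2.2), $|S_if_i|\le CaP_{\beta r_i^2}1_{B_i}$. The operator $\psi\mapsto\sup_tP_t|\psi|$ is bounded on $L^2$ by Stein's maximal theorem [St]. Therefore
$$
\sum_i|\langle S_if_i,\psi\rangle|\le Ca\int_{\bigcup B_i}\sup_tP_t|\psi|\le C(a\|f\|_1)^{1/2}\|\psi\|_2 .
$$
Thus $\|f_0+\sum S_if_i\|_2^2\le Ca\|f\|_1$. The $L^2$ bound and Chebyshev's inequality handle this part of $f$.

Since $\operatorname{vol}\bigcup6B_i\le C\|f\|_1/a$, it remains to show that
$$\|\mathcal R(1-S_i)f_i\|_{L^1(M\setminus6B_i)}\le C\|f_i\|_1.\tag{4.1}$$
Lemma 2.1(iii), together with the semigroup law for $s>1$, gives
$$\|\nabla e^{-s(L+\kappa)}f_i\|_{L^1(M\setminus6B_i)}\le Cs^{-1/2}e^{-s-r_i/\sqrt s}\|f_i\|_1 .$$
We have $\mathcal R=\pi^{-1/2}\int_0^\infty s^{-1/2}\nabla e^{-s(L+\kappa)}ds$, so (4.1) follows when $r_i=1$. When $r_i<1$, the left side of (4.1) is at most
$$
C\|f_i\|_1\int_0^\infty\big|s^{-1/2}-1_{s>r_i^2}(s-r_i^2)^{-1/2}\big|\,s^{-1/2}e^{-r_i/\sqrt s}\,ds .
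$$
This integral is finite, and by scaling it does not depend on $r_i$. ∎

For $p>2$ we use intertwining and duality, as in [Ba] and [CD2]. Here the intertwining has an error, which (3.3) controls.

Let $\lambda\ge\kappa\ge C\Lambda^2$. For $f\in C_c^\infty$ put
$$u=(H+\lambda)^{-1}f,\qquad \mathcal E_\lambda f=\nabla u-(\widetilde H+\lambda)^{-1}\nabla f .$$
We claim that
$$\|\mathcal E_\lambda f\|_p\le C\Lambda\lambda^{-1}\|f\|_p,\qquad2\le p\le\infty. \tag{4.2}$$
By interpolation it suffices to treat $p=2$ and $p=\infty$. In these two cases
$$\lambda\|u\|_p+\lambda^{1/2}\|\nabla u\|_p\le C\|f\|_p.$$
For $p=2$ this follows from (2.4). For $p=\infty$ it follows from Lemma 2.1(ii) and part (a).

The section $z=\mathcal E_\lambda f+Au$ is smooth, bounded and square integrable. By (3.3),
$$(\widetilde H+\lambda)z=2\nabla^*(A\nabla u)+Y.\tag{4.3}$$
Lemma 3.1 and (3.4) give $\|z\|_\infty\le C\Lambda\lambda^{-1}\|f\|_\infty$.

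For $p=2$, equip $W^{1,2}$ with the norm $(\|\nabla\cdot\|_2^2+\lambda\|\cdot\|_2^2)^{1/2}$. By (2.3) and (3.4), the right side of (4.3) has dual norm at most $C\Lambda\lambda^{-1/2}\|f\|_2$. The Lax–Milgram solution of (4.3) therefore has $L^2$ norm at most $C\Lambda\lambda^{-1}\|f\|_2$. It equals $z$, by essential self-adjointness. Since $|Au|\le\Lambda|u|$, this proves (4.2).

The resolvent formula for the inverse square root gives, in distributions,
$$
\nabla(H+\kappa)^{-1/2}f=(\widetilde H+\kappa)^{-1/2}\nabla f+\frac1\pi\int_\kappa^\infty(\lambda-\kappa)^{-1/2}\mathcal E_\lambda f\,d\lambda .
$$
By (4.2), the integral has $L^p$ norm at most $C\Lambda\kappa^{-1/2}\|f\|_p\le C\|f\|_p$. The first operator on the right is adjoint to $\nabla^*(\widetilde H+\kappa)^{-1/2}$. For $2<p<\infty$ the latter is bounded on $L^{p'}$, by Lemma 4.1 and $|\nabla^*w|\le\sqrt n|\nabla w|$. This completes the proof of Theorem 1. ∎

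## 5. Necessity

*Proof of Theorem 2.* We use the heat flow to build local Lipschitz frames, and recover $A$ from their connection forms. In this section constants may also depend on $K$.

We will choose $\tau\le1$ small and require $\varepsilon\le\tau^{n/2}$. In particular $\varepsilon\le\sqrt\tau$. Rescale so that $t=\tau$. Then $T\ge1$, so the hypotheses hold with $T=1$. We may assume that
$$\ell=1+\|\nabla e^{-\tau H}\|_{\infty\to\infty}$$
is finite, and we must prove $[\![\rho]\!]\le C\ell$. In Steps 1 and 2 the constants do not depend on $\tau$.

**Step 1: a frame that is almost parallel in $L^1$.** The charts and (2.1) give $v(y,r)\ge cr^n$ for $r\le1$, and $v(y,1)\le C$. Hence $p_s\le C\tau^{-n/2}$ for all $s\ge\tau$.

Fix $x$, and identify the image of its chart with the Euclidean unit ball $\mathbb B$. We have $p_s(x,\cdot)\ge c$ on $\mathbb B$ for $\frac12\le s\le1$. Therefore $\int_{\mathbb B}q\le C\varepsilon$.

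We use a radial gauge [U] and average over its centre, as in [IL]. For $a\in\mathbb B$, take an orthonormal frame of $E$ that is parallel along the straight rays from $a$. In this frame the connection form is
$$\Gamma^a_y=\int_0^1\vartheta\,F_{a+\vartheta(y-a)}(y-a,\cdot)\,d\vartheta.$$
Integrate first in $y$ when $\vartheta\ge\frac12$, and first in $a$ when $\vartheta<\frac12$. This gives
$$\int_{\mathbb B}\int_{\mathbb B}|\Gamma^a_y|\,dy\,da\le C\int_{\mathbb B}|F|.$$
So we can fix $a$ with $\int_{\mathbb B}|\Gamma^a|\le C\varepsilon$.

For $\xi\in\mathbb R^N$, let $\sigma_\xi$ be the section with constant components $\xi$ in this frame. Put $f_\xi=\chi\sigma_\xi$, where $\chi$ is the cutoff for $B(x,1/K)\subset\mathbb B$. For $|\xi|=1$, the section $f=f_\xi$ satisfies $|f|=\chi$ and $|\nabla f|\le C+C\chi|\Gamma^a|$. Thus
$$P_s|\nabla f|\le C(1+\varepsilon\tau^{-n/2})\le C\qquad\text{for }s\ge\tau. \tag{5.1}$$

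**Step 2: the heat flow keeps the frame nondegenerate at $x$.** Let $u_s=e^{-sH}f$ and $u=u_\tau$. We have $|u_s|\le C$ for $s\le1$.

By (2.5), $D^2-H=F-V$ on compactly supported sections of degree zero. By (2.3), this identity extends to $W^{1,2}$ in the sense of forms. For $\psi\in C_c^\infty(\bigwedge T^*M\otimes E)$, differentiating $\langle u_s,e^{-(\tau-s)D^2}\psi\rangle$ in $s$ therefore gives
$$
\langle u-e^{-\tau D^2}f,\psi\rangle=\int_0^\tau\big\langle(F-V)u_s,\,e^{-(\tau-s)D^2}\psi\big\rangle\,ds .
$$
Use this with $\psi$, and with $D\psi$ in place of $\psi$. Note also that
$$e^{-\tau D^2}f-f=-\int_0^\tau De^{-sD^2}\nabla f\,ds.$$
Lemma 2.1(ii) and (2.2) then give, almost everywhere,
$$|u-f|\le C\varepsilon+C\int_0^\tau s^{-1/2}P_{\beta s}|\nabla f|\,ds, \tag{5.2}$$
$$|\nabla u|\le CP_{\beta\tau}|\nabla f|+C\int_0^\tau s^{-1/2}P_{\beta s}q\,ds. \tag{5.3}$$

By (5.1) and (5.2), $P_\tau|u-f|\le C\sqrt\tau$. Since $1-\chi^2\le Cd(x,\cdot)$, we also have $P_\tau(1-\chi^2)(x)\le C\sqrt\tau$. Hence $\gamma=|u|^2$ satisfies
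$$P_\tau\gamma(x)\ge1-C\sqrt\tau.$$

The function $\gamma$ is smooth, bounded and in $W^{1,2}$, with $|d\gamma|\le C|\nabla u|$. Using Lemma 2.1(ii), (5.1) and (5.3), we get
$$
\begin{aligned}
|\gamma(x)-P_\tau\gamma(x)|&=\Big|\int_0^\tau\!\!\int\langle d_yp_s(x,y),d\gamma(y)\rangle\,dy\,ds\Big|
\le C\int_0^\tau s^{-1/2}P_{\beta s}|\nabla u|(x)\,ds\\
&\le C\sqrt\tau+C\int_0^\tau\!\!\int_0^\tau(ss')^{-1/2}P_{\beta(s+s')}q(x)\,ds\,ds'\\
&\le C\sqrt\tau+C\pi\int_0^{2\tau}P_{\beta s}q(x)\,ds\le C\sqrt\tau .
\end{aligned}
$$
Thus $|u(x)|^2\ge1-C\sqrt\tau$. We now fix $\tau$ so that $|u(x)|\ge1/2$.

**Step 3: Lipschitz frames.** Define a section $U$ of $\operatorname{Hom}(\mathbb R^N,E)$ by $U\xi=e^{-\tau H}f_\xi$. By Lemma 2.1(ii), the definition of $\ell$, and Step 2,
$$|U|+|HU|\le C,\qquad|\nabla U|\le C\ell,\qquad|U(x)\xi|\ge|\xi|/2 .$$
So $U$ is invertible, with $|U^{-1}|\le C$, on $B(x,r)$ for $r=c/\ell$.

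We have $|\nabla^*\nabla U|=|HU-VU|\le C(1+q)$. Differentiating $UU^{-1}=1$ then gives, on this ball,
$$|\nabla U^{-1}|\le C\ell,\qquad|\nabla^*\nabla U^{-1}|\le C(\ell^2+q).$$

Choose a maximal $r/2$-separated set $\{x_\nu\}$, with corresponding frames $U_\nu$. The balls $B(x_\nu,r)$ have bounded overlap. Normalising their cutoffs gives a subordinate partition of unity $\eta_\nu$ with $|d\eta_\nu|\le C\ell$ and $|\Delta\eta_\nu|\le C\ell^2$. Put $Z_\nu=\eta_\nu U_\nu^{-1}$. Then
$$
\sum U_\nu Z_\nu=1,\qquad|Z_\nu|\le C,\qquad|\nabla Z_\nu|\le C\ell,\qquad|\nabla^*\nabla Z_\nu|\le C(\ell^2+q).
$$

**Step 4: decomposition of $\rho$.** By (2.8),
$$\rho=\sum_\nu\big(\nabla HU_\nu-\nabla^*\nabla(\nabla U_\nu)-\widetilde V\nabla U_\nu\big)Z_\nu .$$
By (2.9) and (2.10), this equals $\nabla^*\nabla A_0+\nabla^*X+Y$, where
$$
\begin{aligned}
A_0&=-\sum(\nabla U_\nu)Z_\nu,\\
X&=\sum\big(2(\nabla U_\nu)\nabla Z_\nu-g\otimes(HU_\nu)Z_\nu\big),\\
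Y&=-\sum\big((\nabla U_\nu)\nabla^*\nabla Z_\nu+(HU_\nu)\nabla Z_\nu+\widetilde V(\nabla U_\nu)Z_\nu\big).
\end{aligned}
$$
These satisfy $|A_0|\le C\ell$, $|X|\le C\ell^2$ and $|Y|\le C(\ell^3+\ell q)$.

Lemma 3.1 with $\lambda=\ell^2$ gives a smooth $z$ with $(\nabla^*\nabla+\ell^2)z=\nabla^*X+Y$ and $|z|\le C\ell$. Thus
$$\rho=\nabla^*\nabla(A_0+z)+\ell^2z,$$
and $[\![\rho]\!]\le C\ell$. ∎

*Proof of Corollary 3.* The hypotheses of Theorems 1 and 2 on $k_T(q)$ and on charts hold for small $T$. Integrating ($\nabla$UE) in $y$ shows that $\|\nabla e^{-t\Delta_j}\|_{\infty\to\infty}<\infty$. This proves statement 1.

The quantity $[\![\cdot]\!]$ is subadditive, and $[\![\Pi\sigma]\!]\le\max(1,|\Pi|)[\![\sigma]\!]$ for every parallel bundle map $\Pi$. Each $\rho_j$ is the image of $\nabla\mathrm{Rm}$ under such a map. Since $F$ takes skew-symmetric values, $\nabla V_j$ is the symmetric part of the endomorphism-valued form $\rho_j$.

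Now $V_1=\mathrm{Ric}$, and the contracted Bianchi identity expresses $\rho_1$ linearly in $\nabla\mathrm{Ric}$. This proves statement 2.

The potential $V_2$ is the derivation induced by Ric minus twice the curvature operator. So $\nabla\mathrm{Rm}$ is a parallel linear function of $(\rho_1,\rho_2)$. This proves statement 3. ∎

## 6. Proof of Theorem 4

For $T\le T_0$ we have $k_T(|\mathrm{Rm}|)\le m\sqrt T$, so $|\mathrm{Rm}|$ is in the Kato class. Take $T=\min(T_0,c^2/m^2)$ with $c=c(n)$ small, and rescale so that $T=1$. Then
$$\sup_x\int_0^1t^{-1/2}P_t|\mathrm{Rm}|(x)\,dt\le c,$$
and we must show that $[\![\nabla\mathrm{Rm}]\!]\le C$.

Section 2 applies to $L=\nabla^*\nabla$ on $E=(T^*M)^{\otimes5}$, where $|F|\le C|\mathrm{Rm}|$. For any given Gaussian bound $G_t$, (2.2) and (2.3) show that
$$
\sup_x\int_0^\infty e^{-\lambda t}t^{-1/2}\int G_t(x,y)|\mathrm{Rm}|(y)\,dy\,dt\le C\qquad\text{for }\lambda\ge C. \tag{6.1}
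$$

For $u\in C_c^\infty(E)$, identity (2.5) gives
$$
\nabla u=D(D^2+\lambda)^{-1}\big((L+\lambda)u+Fu\big)=\int_0^\infty e^{-\lambda t}De^{-tD^2}\big((L+\lambda)u+Fu\big)\,dt .
$$
By Lemma 2.1(ii) and (6.1), for $\lambda\ge C$,
$$\|\nabla u\|_\infty\le C\lambda^{-1/2}\|(L+\lambda)u\|_\infty+C\|u\|_\infty.$$
This gives (3.1) with $\Lambda=1$. By Lemma 3.2, the kernel of $\nabla e^{-tL}$ is bounded by $t^{-1/2}G_t$. So is the kernel of its adjoint $e^{-tL}\nabla^*$.

By (2.10), $\nabla\mathrm{Rm}=\nabla^*X$ with $|X|\le C|\mathrm{Rm}|$. Fix a large constant $\lambda$ and exhausting cutoffs $0\le\eta_i\le1$. By (6.1), the sections $(L+\lambda)^{-1}\nabla^*(\eta_iX)$ are uniformly bounded by $C$. A weak-$*$ limit $A$ satisfies
$$\nabla\mathrm{Rm}=\nabla^*\nabla A+\lambda A,$$
and is smooth by ellipticity. Hence $[\![\nabla\mathrm{Rm}]\!]\le C$.

It remains to check the two cases. Here constants may depend on the data in the hypotheses.

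In case (i), the Li–Yau and Bishop–Gromov inequalities give
$$p_t(x,y)\le Ct^{-n/2}v(x,1)^{-1}e^{-d(x,y)^2/C},\qquad t\le1.$$
Summing over a cover by unit balls with bounded overlap gives $P_t(|\mathrm{Rm}|^p)\le Ct^{-n/2}$. By Jensen's inequality, $P_t|\mathrm{Rm}|\le Ct^{-n/(2p)}$. Since $p>n$, (1.1) follows.

In case (ii), the bounded part of $|\mathrm{Rm}|$ contributes a finite amount to (1.1). For every measurable set $S$,
$$
\int_0^1t^{-1/2}P_t1_S\,dt\le\int_0^\infty t^{-1/2}\min\big(1,a\,t^{-n/2}\operatorname{vol}S\big)\,dt=C(\operatorname{vol}S)^{1/n}.
$$
Integrating over the level sets of $w\ge0$ gives
$$\int_0^1t^{-1/2}P_tw\,dt\le C\int_0^\infty\operatorname{vol}\{w>s\}^{1/n}ds=C\|w\|_{L^{n,1}}.\qquad∎$$

## 7. Examples and sharpness

Consider $g=e^{2\varphi}\delta$ on $\mathbb R^n$, with $\varphi$ smooth and bounded. Such a metric is complete and has $(K,R)$-charts for a fixed $K$ and all $R$. Nash's inequality gives $p_t\le Ct^{-n/2}$. Moreover,
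$$|\mathrm{Rm}|\le C\big(|\partial^2\varphi|+|\partial\varphi|^2\big).$$
Fix $\psi\in C_c^\infty(\{|x|<1\})$ with $\psi(x)=x_1$ for $|x|\le\frac12$. Put $y_i=(3i,0,\dots,0)$ for $i\ge1$.

**A metric not covered by the earlier curvature conditions.** Take
$$\varphi(x)=\sum_i2^{-3i/2}\psi(2^i(x-y_i)).$$
The curvature is $O(2^{i/2})$ on the ball of radius $2^{-i}$ about $y_i$, and vanishes outside these balls. So $|\mathrm{Rm}|\in L^{n,1}$, and Theorem 4 applies. On the other hand,
$$\mathrm{scal}=-(n-1)e^{-2\varphi}\Big(2\sum_k\partial_k^2\varphi+(n-2)|\partial\varphi|^2\Big)$$
is unbounded below, because $\sum_k\partial_k^2\psi$ is positive somewhere.

*Proof of Theorem 5.* Take
$$
\varphi(x)=\sum_i\varphi_i(x-y_i),\qquad\varphi_i(x)=a_i\sum_{k=1}^{2^i}2^{-k}\psi(2^kx),\qquad a_i=i\,2^{-i}.
$$
This function is smooth and bounded, and $\partial_1\varphi(y_i)=i$. We have
$$
|\partial^2\varphi_i|\le\frac{Ca_i}{|x|}\,1_{\{2^{-2^i-1}\le|x|\le1\}},\qquad|\partial\varphi_i|\le Ca_i\log\frac2{|x|}\;1_{\{|x|\le1\}} .
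$$
Therefore, for every $s>1$,
$$\|\mathrm{Rm}\|_{L^{n,s}}\le C_s\sum_i\big(a_i2^{i/s}+a_i^2\big)<\infty.$$
In particular $|\mathrm{Rm}|\in L^n$. Hence $P_t|\mathrm{Rm}|\le Ct^{-1/2}$, and $|\mathrm{Rm}|$ is in the Kato class.

Suppose that ($\nabla$UE) holds for some $1\le j\le n-1$. Then $[\![\rho_j]\!]<\infty$ by Corollary 3.

If $n=2$, then $j=1$, and Section 3 shows that (3.2) holds for $\Delta_1$ at some fixed radius. The form $u=dx_1$ is harmonic, and $|u|=e^{-\varphi}$ is bounded. So $\nabla u$ is bounded, and hence so is $d\varphi$. This contradicts $\partial_1\varphi(y_i)=i$.

If $n\ge3$, we use $\operatorname{tr}\rho_j=d\operatorname{tr}V_j=\binom{n-2}{j-1}d\,\mathrm{scal}$ to get $[\![d\,\mathrm{scal}]\!]<\infty$. Section 3 then applies to the conformal Laplacian
$$H=\Delta+\frac{n-2}{4(n-1)}\mathrm{scal}$$
on the trivial line bundle. The bounded function $u=e^{-(n-2)\varphi/2}$ satisfies $Hu=0$. By (3.2), $du$ is bounded, and we reach the same contradiction. ∎
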